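\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Cau}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ID}{\mathrm{ID}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On coincidences of classical and free convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
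Convolution with a Cauchy distribution has the same effect in classical and in free probability. We settle the question of whether this is the only way in which $\mu*\nu=\mu\boxplus\nu$ can hold for nondegenerate $\mu$ and $\nu$. It is not. Using signed L\'evy measures, we construct symmetric non-Cauchy distributions $\nu_0,\nu_1,\dots$, each both classically and freely infinitely divisible, such that $\nu_0*\cdots*\nu_n=\nu_0\boxplus\cdots\boxplus\nu_n$ for every $n$. In contrast, if $\mu$ is nonarithmetic and has a finite variance, then $\mu*\nu=\mu\boxplus\nu$ forces $\nu$ to be a Cauchy distribution or a point mass, with no assumption on $\nu$.
\end{abstract}

\tableofcontents

\section{Introduction}

Two probability measures $\mu,\nu$ on $\R$ can be added in two basic ways. The classical convolution $\mu*\nu$ is the law of a sum of independent random variables, and the free convolution $\mu\boxplus\nu$ is the law of a sum of freely independent ones \cite{BV}. The two operations have parallel limit theorems, linked by the Bercovici-Pata bijection \cite{BP}, but their values are usually quite different.

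There is one well-known exception. Let $\Cau$ be the family of all Cauchy distributions and point masses. If $\mu\in\Cau$ or $\nu\in\Cau$, then
\begin{equation}\label{main}
\mu*\nu=\mu\boxplus\nu .
\end{equation}
This raises the converse question: \emph{does \eqref{main} imply that one of the two measures belongs to $\Cau$?} In other words, can the law of a sum always tell independence from freeness, unless a summand is constant or Cauchy?

The available results point to an affirmative answer. If both measures have finite fourth moments, then the fourth moments of the two sides of \eqref{main} differ by twice the product of the variances. For compactly supported measures, Hein\"avaara \cite{Hei} recently proved much more: $\int f\,d(\mu*\nu)\ge\int f\,d(\mu\boxplus\nu)$ whenever $f^{(4)}\ge0$. See \cite{So} for further work on this ordering. Arizmendi and Hasebe \cite[Theorem A.2]{AH} solved a related problem without moment assumptions, showing that $\Cau$ is exactly the set of fixed points of the Boolean-to-free Bercovici-Pata bijection. We know of no earlier result on the converse question in which either measure is unrestricted.

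Our starting point is an idea of Hotta, M\l otkowski, Sakuma and Ueda \cite{HMSU}, who built on the free deconvolution theorem of Arizmendi, Tarrago and Vargas \cite{ATV}. They allow signed L\'evy measures, and they observe that a sufficiently large Cauchy component can turn such data into a probability measure, in the classical and in the free sense at once. They use this to extend the Bercovici-Pata bijection. The special position of the Cauchy distribution among formal moment data also appears in Hasebe's work \cite{Has}.

The aim of this paper is to answer the converse question, in the negative. Equation \eqref{main} is preserved when Cauchy components are added. We can therefore solve it for signed data first and restore positivity afterwards. Signed data allow ``characteristic functions'' that equal $1$ near the origin. For these, the classical interaction of two factors is a pointwise product, while the free interaction comes with a delay, and \eqref{main} becomes a solvable Volterra equation. Characteristic functions that agree near the origin are an old source of counterexamples in the classical theory; see \cite[Section XV.2a]{Fel}.

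Section 2 collects known facts. In Section 3 we attach a formal characteristic function to signed free L\'evy data and study its growth. In Section 4 we construct the counterexamples (Theorem \ref{thm:example}). They are symmetric and infinitely divisible in both senses, and the identity holds for all partial sums of an infinite sequence. In Section 5 we prove that the answer becomes affirmative if just one of the measures is nonarithmetic and has a finite variance (Theorem \ref{thm:rigid}). We also determine the symmetric fixed points of the Bercovici-Pata bijection, and state the cases that we have not settled.

\section{Preliminaries}

\subsection{Free additive convolution}

For a probability measure $\mu$ on $\R$ and $z\in\C^+$, put
\[
G_\mu(z)=\int_\R\frac{\mu(dx)}{z-x},\qquad F_\mu(z)=\frac1{G_\mu(z)} .
\]
The Voiculescu transform $\varphi_\mu(z)=F_\mu^{-1}(z)-z$ is defined in a truncated cone around the positive imaginary axis. It determines $\mu$, and $\varphi_{\mu\boxplus\nu}=\varphi_\mu+\varphi_\nu$ \cite{BV}. There are a real number $b$ and a finite measure $\tau$ such that
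\begin{equation}\label{nev}
F_\mu(z)=z+b+\int_\R\frac{1+tz}{t-z}\,\tau(dt).
\end{equation}
In particular $\Im F_\mu(z)\ge\Im z$. If $\mu$ has mean $0$ and variance $v\in(0,\infty)$, then by \cite{Maa} there is a probability measure $\mu'$ with
\begin{equation}\label{maassen}
F_\mu(z)=z-vG_{\mu'}(z).
\end{equation}

\begin{prop}[see \cite{Bia,BB}]\label{prop:sub}
For all $\mu,\nu$ there are analytic maps $\omega,\tilde\omega:\C^+\to\C^+$ with $\Im\omega(z)\ge\Im z$ and $\Im\tilde\omega(z)\ge\Im z$ such that
\[
F_{\mu\boxplus\nu}(z)=F_\nu(\omega(z))=F_\mu(\tilde\omega(z))=\omega(z)+\tilde\omega(z)-z .
\]
\end{prop}

We have $\nu\in\Cau$ if and only if $F_\nu(z)-z$ is a constant $\zeta$. In that case both sides of \eqref{main} have the Cauchy transform $G_\mu(z+\zeta)$.

\subsection{Infinitely divisible distributions}

Write $\ID(*)$ and $\ID(\boxplus)$ for the classes of classically and freely infinitely divisible distributions. The symmetric members of $\ID(*)$ are the measures with characteristic function $\widehat\mu=e^{-\psi}$, where
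\[
\psi(u)=\frac{au^2}2+\int_\R(1-\cos ux)\,\Pi(dx),
\]
$a\ge0$, and $\Pi$ is a symmetric L\'evy measure. A measure belongs to $\ID(\boxplus)$ if and only if its Voiculescu transform extends analytically to $\C^+$ with nonpositive imaginary part \cite{BV}. The Bercovici-Pata bijection $\Lambda:\ID(*)\to\ID(\boxplus)$ acts on the measure above by
\begin{equation}\label{BP}
\varphi_{\Lambda(\mu)}(z)=\frac az+\int_\R\frac{zx^2}{z^2-x^2}\,\Pi(dx).
\end{equation}
For the Cauchy distribution with $\psi(u)=c|u|$, the L\'evy measure is $c\,dx/(\pi x^2)$ and the Voiculescu transform is $-ic$.

\subsection{Functions on the half-line}

For functions on $[0,\infty)$ we write
\[
\Lap g(s)=\int_0^\infty e^{-su}g(u)\,du,\quad (g\star h)(u)=\int_0^ug(u-v)h(v)\,dv,\quad Ig(u)=\int_0^ug(v)\,dv .
\]
If $\mu$ is symmetric, then
\begin{equation}\label{FL}
F_\mu(is)=\frac{i}{\Lap\widehat\mu(s)},\qquad \Re s>0 .
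\end{equation}
For $\sigma>0$, let $E_\sigma$ be the Banach space of continuous functions $g:[0,\infty)\to\C$ with $\|g\|_\sigma:=\sup_ue^{-\sigma u}|g(u)|<\infty$. Put $m(g):=\int_0^\infty|g(u)|e^{-u}du$, so that $m(g)\le2\|g\|_{1/2}$. We shall use the elementary bounds
\begin{equation}\label{norms}
\begin{aligned}
\|g\star h\|_1&\le\|g\|_1\,m(h),&\|g\star h\|_{\sigma+r}&\le r^{-1}\|g\|_{\sigma+r}\|h\|_\sigma,\\
\|Ig\|_\sigma&\le\sigma^{-1}\|g\|_\sigma,&\|u^jg\|_{\sigma+r}&\le j!\,r^{-j}\|g\|_\sigma\qquad(r>0).
\end{aligned}
\end{equation}

\section{Signed L\'evy measures and the Cauchy distribution}

\subsection{Definition and basic properties}

We encode signed free L\'evy data by a function $\kappa$. When $\kappa$ is real and integrable, the corresponding L\'evy density is $-(\pi x^2)^{-1}\int_0^\infty\kappa(v)\cos vx\,dv$.

\begin{defn}
For $\kappa\in E_{1/2}$, the \emph{formal characteristic function} of $\kappa$ is
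\begin{equation}\label{fk}
f_\kappa(u):=1+\sum_{n=1}^\infty\frac{u^{n-1}}{n!}\,I^2(\kappa^{\star n})(u),\qquad u\ge0 .
\end{equation}
\end{defn}

For example, $\kappa\equiv-1$ gives the characteristic function $J_1(2u)/u$ of the semicircle law. In general $f_\kappa$ need not be positive definite, or even bounded.

\begin{lem}\label{lem:basic}
Let $r>0$, let $\kappa\in E_{1/2}$ satisfy $m(\kappa)<r$, and put $K=\Lap\kappa$.
\begin{enumerate}[\rm(i)]
\item We have $f_\kappa\in C^2$, $f_\kappa(0)=1$ and $f_\kappa'(0)=0$. The map $\kappa\mapsto f_\kappa''$ is holomorphic from $\{\kappa\in E_{1/2}:m(\kappa)<r\}$ to $E_{1+r}$.
\item For $s>1+r$, the equation $w+K(w)=s$ has exactly one solution in the disc $|w-s|\le r$, and this solution is $1/\Lap f_\kappa(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{norms} and the Leibniz rule, the second derivative of the $n$-th term of \eqref{fk} has norm at most $(1+r)^2\|\kappa\|_1(m(\kappa)/r)^{n-1}$ in $E_{1+r}$. Each term is a continuous polynomial in $\kappa$, and the convergence is locally uniform. This proves (i).

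We have $|K|<r$ on the disc in (ii), so Rouch\'e's theorem gives a unique solution $w$. Lagrange's inversion formula gives
\[
\frac1w=\frac1s+\sum_{n=1}^\infty\frac{(-1)^{n-1}}{n!}\frac{d^{n-1}}{ds^{n-1}}\frac{K(s)^n}{s^2},
\]
which is the termwise Laplace transform of \eqref{fk}.
\end{proof}

Every function sufficiently close to $1$ is a formal characteristic function, in the following sense.

\begin{lem}\label{lem:inverse}
There is a holomorphic map $a\mapsto\kappa[a]$ from a neighbourhood of $0$ in $E_{1/8}$ to $E_{1/2}$ such that $\kappa[0]=0$ and
\[
f_{\kappa[a]}=1+I^2a .
\]
If $a$ is real, so is $\kappa[a]$. If $a$ vanishes on $[0,x]$, so does $\kappa[a]$.
\end{lem}

\begin{proof}
Define
\[
b:=a+\sum_{j=1}^\infty a\star(-Ia)^{\star j},\qquad \kappa[a]:=\sum_{n=1}^\infty\frac{(-u)^{n-1}}{n!}\,b^{\star n}.
\]
By \eqref{norms}, the first series converges in $E_{1/4}$ if $\|a\|_{1/8}<1/64$, and the second converges in $E_{1/2}$ if $\|b\|_{1/4}<1/64$. The convergence is locally uniform, so only the displayed identity remains to be checked.

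Put $A=\Lap a$, $B=\Lap b$ and $K=\Lap\kappa[a]$. Then $B=A/(1+A/s)$, and hence
\[
\Lap(1+I^2a)(s)=\frac1s+\frac{A(s)}{s^2}=\frac1{s-B(s)} .
\]
Moreover $K=\sum_{n\ge1}\frac1{n!}(B^n)^{(n-1)}$. By Lagrange's formula, for large $w$ the point $s=w+K(w)$ satisfies $s-B(s)=w$. Lemma \ref{lem:basic}(ii), continued analytically in $s$, shows that $f_{\kappa[a]}$ and $1+I^2a$ have the same Laplace transform.
\end{proof}

\subsection{Adding a Cauchy component}

\begin{defn}
A real function $\kappa\in E_{1/2}$ is called \emph{admissible} if
\begin{enumerate}[\rm(a)]
\item $f_\kappa>0$ and $(\log f_\kappa)''$ is integrable on $[0,\infty)$;
\item $\Lap\kappa$ extends to a bounded holomorphic function on $\{\Re w>0\}$.
\end{enumerate}
\end{defn}

The next statement is our version of the constructions in \cite[Sections 4.1 and 5]{HMSU}.

\begin{prop}\label{prop:cauchy}
Let $\kappa$ be admissible. For all sufficiently large $c$ there is a symmetric distribution $\mu(c,\kappa)\in\ID(*)\cap\ID(\boxplus)$ with characteristic function $e^{-c|u|}f_\kappa(|u|)$.
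\end{prop}

\begin{proof}
Put $\ell=(\log f_\kappa)''$, so that $\log f_\kappa(u)=\int_0^\infty(u-v)_+\ell(v)\,dv$. For $u,v\ge0$ we have
\[
(u-v)_+=\int_\R(1-\cos ux)\,\frac{\cos vx}{\pi x^2}\,dx .
\]
Hence $c|u|-\log f_\kappa(|u|)=\int_\R(1-\cos ux)\,\Pi(dx)$, where
\[
\Pi(dx)=\Big(c-\int_0^\infty\ell(v)\cos vx\,dv\Big)\frac{dx}{\pi x^2}.
\]
This is a nonnegative L\'evy measure once $c\ge\int|\ell|$, so $\mu=\mu(c,\kappa)$ exists and lies in $\ID(*)$.

Let $K=\Lap\kappa$. By \eqref{FL} and Lemma \ref{lem:basic}(ii), for large real $s$ we have $F_\mu(is)=iw$, where $w$ is real and $w+K(w)=s+c$. Therefore
\begin{equation}\label{phi}
\varphi_\mu(iw)=i\big(K(w)-c\big)\qquad\text{for all large }w .
\end{equation}
If $c\ge\sup_{\Re w>0}|K(w)|$, this formula extends $\varphi_\mu$ to $\C^+$ with nonpositive imaginary part. Thus $\mu\in\ID(\boxplus)$.
\end{proof}

\begin{cor}\label{cor:reduce}
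Let $\kappa_0,\dots,\kappa_n$ be admissible, and put $\nu_j=\mu(c_j,\kappa_j)$. If $f_{\kappa_0+\dots+\kappa_n}=f_{\kappa_0}\cdots f_{\kappa_n}$, then $\nu_0*\dots*\nu_n=\nu_0\boxplus\dots\boxplus\nu_n$.
\end{cor}

\begin{proof}
The classical convolution has characteristic function $e^{-c|u|}f_\kappa(|u|)$, where $c=\sum c_j$ and $\kappa=\sum\kappa_j$. The derivation of \eqref{phi} applies to it, and the right-hand side of \eqref{phi} is additive in $(c,\kappa)$.
\end{proof}

\subsection{Growth of formal characteristic functions}

Fix a continuous function $k$ that is positive on $(2,3)$, vanishes elsewhere, and satisfies
\[
\int_0^\infty uk(u)e^{-u}\,du=1 .
\]
By \eqref{fk}, $f_k=1$ on $[0,2]$ and $f_k>1$ on $(2,\infty)$. Put
\[
\U_\varepsilon:=\{\kappa\in E_{1/2}:\kappa\text{ is real and }\|\kappa\|_{1/2}<\varepsilon\},\qquad \Sigma:=\{u\ne0:|\arg u|<\pi/4\}.
\]

\begin{lem}\label{lem:saddle}
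There are $\varepsilon,\gamma,C>0$ such that, for all $\kappa\in\U_\varepsilon$ and $u\ge1$,
\begin{equation}\label{asym}
f_{k+\kappa}(u)=A_\kappa\,u^{-3/2}e^{s_\kappa u}\big(1+p_\kappa(u)+q_\kappa(u)\big),
\end{equation}
with the following properties.
\begin{enumerate}[\rm(i)]
\item $C^{-1}\le A_\kappa\le C$, $s_\kappa\in\R$, and $s_0=1+m(k)$.
\item $p_\kappa$ is holomorphic on $\Sigma$, and $|p_\kappa(u)|\le C|u|^{-1/2}$ for $u\in\Sigma$ with $|u|\ge1$.
\item $|q_\kappa^{(j)}(u)|\le Ce^{-\gamma u}$ for $j=0,1,2$.
\item $A_\kappa$, $s_\kappa$ and $p_\kappa$ depend continuously on $\kappa$, the last one locally uniformly on $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $K=\Lap(k+\kappa)$ and $P(w)=w+K(w)$. For $\kappa=0$ we have $P'(1)=0$ and $P''(1)>0$. Since $|\Lap\kappa|\le4\varepsilon$ on $\{\Re w\ge3/4\}$, for small $\varepsilon$ the function $P$ has a real critical point $w_\kappa$ near $1$, which depends continuously on $\kappa$. Set $s_\kappa=P(w_\kappa)$ and $b=P''(w_\kappa)/2>0$. Below, $w=w_\kappa+iy$ with $y\in\R$, and all constants are uniform in $\kappa$.

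We have $P(w)-s_\kappa=-by^2+O(|y|^3)$ near $y=0$. Choose $\delta>0$ so small that $\Re[u(P(w)-s_\kappa)]\le-b|u|y^2/2$ for $|y|\le\delta$ and $u\in\Sigma$. Define
\[
g(u):=\frac1{2\pi}\int_{-\delta}^\delta e^{u(P(w)-s_\kappa)}\,\frac{dy}{w^2}.
\]
The integrand differs from $w_\kappa^{-2}e^{-buy^2}$ by $O\big((|u||y|^3+|y|)e^{-b|u|y^2/2}\big)$. Hence
\[
g(u)=A_\kappa u^{-1/2}\big(1+p_\kappa(u)\big),\qquad A_\kappa:=w_\kappa^{-2}(4\pi b)^{-1/2},
\]
where (i), (ii) and (iv) hold.

Since $k\ge0$, the Riemann-Lebesgue lemma gives $\sup_{|y|\ge\delta}\Re\Lap k(1+iy)<\Lap k(1)$. After decreasing $\varepsilon$, we can therefore find $\gamma>0$ with
\[
\max\{\Re K(w),0\}\le K(w_\kappa)-2\gamma\qquad(|y|\ge\delta).
\]
Laplace inversion of the terms with $n\ge2$ in \eqref{fk} gives
\[
f_{k+\kappa}(u)=1+I^2(k+\kappa)(u)+\frac1{2\pi u}\int_\R e^{uw}\big(e^{uK(w)}-1-uK(w)\big)\frac{dy}{w^2}.
\]
Consequently $f_{k+\kappa}(u)-u^{-1}e^{s_\kappa u}g(u)$ equals
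\[
1+I^2(k+\kappa)-\frac1{2\pi u}\int_{|y|<\delta}e^{uw}(1+uK)\frac{dy}{w^2}
+\frac1{2\pi u}\int_{|y|\ge\delta}e^{uw}\big(e^{uK}-1-uK\big)\frac{dy}{w^2}.
\]
The first three terms and their first two derivatives are $O(e^{w_\kappa u})$, and $w_\kappa\le s_\kappa-2\gamma$. The last integrand and its first two derivatives in $u$ are $O(u^2|K(w)|^2e^{(s_\kappa-2\gamma)u})$. Finally, $\int_\R|K(w)|^2dy$ is bounded, by Plancherel's theorem. This proves \eqref{asym} with (iii).
\end{proof}

\begin{cor}\label{cor:growth}
For sufficiently small $\varepsilon$, every $\kappa\in\U_\varepsilon$ has the following properties, where $f=f_{k+\kappa}$.
\begin{enumerate}[\rm(i)]
\item $f>0$, and $(\log f)''$ is integrable.
\item $f>1$ on $[5/2,\infty)$. On this half-line, $1/(f-1)$ and its first two derivatives are $O(e^{-(s_0-1/64)u})$.
\item $m(k+\kappa)<m(k)+1/64$.
\end{enumerate}
\end{cor}

\begin{proof}
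Take $\varepsilon$ so small that (iii) holds and $|s_\kappa-s_0|<1/128$. Fix $U\ge1$ such that, uniformly in $\kappa$, we have $|p_\kappa|\le1/4$ on $\Sigma\cap\{|u|\ge U\}$, and $|q_\kappa|\le1/4$ and $f\ge2$ on $[U,\infty)$. Cauchy's estimates give $p_\kappa^{(j)}(u)=O(u^{-1/2-j})$. Thus $(\log f)'=O(1)$ and $(\log f)''=O(u^{-2})$ for $u\ge U$, and the claims follow on $[U,\infty)$. On $[0,U]$ they follow by decreasing $\varepsilon$, because $f_{k+\kappa}\to f_k$ uniformly there as $\kappa\to0$.
\end{proof}

We keep these values of $\varepsilon$, $\gamma$ and $U$ in the next section.

\section{Examples}

\begin{thm}\label{thm:example}
There exist symmetric distributions $\nu_0,\nu_1,\ldots\in\ID(*)\cap\ID(\boxplus)$, none of which belongs to $\Cau$, such that
\[
\nu_0*\nu_1*\dots*\nu_n=\nu_0\boxplus\nu_1\boxplus\dots\boxplus\nu_n\qquad\text{for every }n\ge1 .
\]
In particular, \eqref{main} does not imply that $\mu\in\Cau$ or $\nu\in\Cau$.
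\end{thm}

The proof rests on two lemmas. In both of them, $\alpha\in\U_\varepsilon$ vanishes on $[0,3/2]$, and $\beta:=k+\alpha$. Moreover, $\theta$ is a real $C^2$ function supported in a compact interval $J\subset(3/2,2)$, and we assume that $f_\beta=1$ on $J$.

\subsection{Solving the equation for signed data}

\begin{lem}\label{lem:solve}
For all sufficiently small $t\in\R$ there is a real $\kappa_t\in E_{1/2}$, vanishing on $[0,3/2]$, such that
\[
f_{\beta+\kappa_t}=f_\beta f_{\kappa_t}\ \text{ on }[0,\infty),\qquad f_{\kappa_t}=1+t\theta\ \text{ on }[0,3],
\]
and $\|\kappa_t\|_{1/2}\to0$ as $t\to0$.
\end{lem}

\begin{proof}
Let $\mathcal X$ be the closed subspace of $E_{1/8}$ consisting of the functions that vanish on $[0,3/2]$. For small $a\in\mathcal X$, write $\kappa=\kappa[a]$ and put
\[
N(a):=f_{\beta+\kappa}-f_\beta-f_\kappa+1=\sum_{n=2}^\infty\frac{u^{n-1}}{n!}\,I^2\big[(\beta+\kappa)^{\star n}-\beta^{\star n}-\kappa^{\star n}\big].
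\]
The equation $f_{\beta+\kappa}=f_\beta f_\kappa$ is equivalent to
\begin{equation}\label{product}
(f_\beta-1)(f_\kappa-1)=N(a).
\end{equation}
Each convolution product in the bracket contains both $\beta$ and $\kappa$. Therefore, if $a$ vanishes on $[0,x]$, then $N(a)$ vanishes on $[0,x+3/2]$. In particular, $N(a)=0$ on $[0,3]$.

Choose a smooth real function $\chi$ with $\chi=0$ on $[0,5/2]$ and $\chi=1$ on $[3,\infty)$, and define
\[
\Psi(a):=\Big(\frac{\chi\,N(a)}{f_\beta-1}\Big)'' ,
\]
where the quotient is read as $0$ on $[0,5/2]$. Apply Lemma \ref{lem:basic}(i) with $r=m(k)+1/64$. It shows that $N(a)$, $N(a)'$ and $N(a)''$ are holomorphic functions of $a$ with values in $E_{s_0+1/64}$. By Corollary \ref{cor:growth}(ii), $\Psi$ is a holomorphic map from a neighbourhood of $0$ in $\mathcal X$ to $\mathcal X\cap E_{1/32}$, and $\Psi(0)=0$.

Let $T$ be the derivative of $\Psi$ at $0$. If $a$ vanishes on $[0,x]$, then $Ta$ vanishes on $[0,x+3/2]$. Hence
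\[
\|Ta\|_{1/8}\le e^{-3x/32}\|Ta\|_{1/32}\le Ce^{-3x/32}\|a\|_{1/8}.
\]
Iteration gives $\|T^n\|\le C^ne^{-c'n^2}$ on $\mathcal X$ for some $c'>0$, so $\mathrm{id}-T$ is invertible. By the inverse function theorem, for small $t$ the equation
\begin{equation}\label{fixed}
a-\Psi(a)=t\theta''
\end{equation}
has a unique small solution $a_t\in\mathcal X$, and $a_t\to0$ as $t\to0$. This solution is real, since $\Psi$ commutes with complex conjugation.

Put $\kappa_t=\kappa[a_t]$. Integrating \eqref{fixed} twice, we get
\[
f_{\kappa_t}-1=t\theta+\frac{\chi\,N(a_t)}{f_\beta-1}.
\]
The last term vanishes on $[0,3]$. Since $(f_\beta-1)\theta=0$ and $\chi N(a_t)=N(a_t)$, multiplication by $f_\beta-1$ gives \eqref{product}.
\end{proof}

\subsection{Infinite divisibility of the solution}

\begin{lem}\label{lem:admissible}
For all sufficiently small $t$, the function $\kappa_t$ is admissible.
\end{lem}

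\begin{proof}
For small $t$ we have $\alpha_t:=\alpha+\kappa_t\in\U_\varepsilon$. Since $f_{\kappa_t}=f_{k+\alpha_t}/f_{k+\alpha}$, condition (a) follows from Corollary \ref{cor:growth}(i). We now verify condition (b).

Put $d=s_{\alpha_t}-s_\alpha$ and $h(u)=e^{-du}f_{\kappa_t}(u)$. For $u\ge2U$, write
\[
h=h_1+h_2,\qquad h_1:=\frac{A_{\alpha_t}(1+p_{\alpha_t})}{A_\alpha(1+p_\alpha)} .
\]
Lemma \ref{lem:saddle} and Cauchy's estimates give, for $j=1,2$ and uniformly in $t$,
\begin{equation}\label{hbounds}
\begin{aligned}
|h_1^{(j)}(u)|&\le C|u|^{-3/2}&&(|u|\ge2U,\ |\arg u|\le\pi/6),\\
|h_2^{(j)}(u)|&\le Ce^{-\gamma u}&&(u\ge2U).
\end{aligned}
\end{equation}
As $t\to0$, we have $d\to0$. Moreover $h\to1$, $h_1\to1$ and $h_2\to0$, locally uniformly together with two derivatives.

We claim that $H_j:=\Lap(h^{(j)})$, $j=1,2$, extend holomorphically to
\[
\Omega:=\{s\ne0:\Re s>-\gamma/2,\ |\arg s|<2\pi/3\},
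\]
and that $\sup_\Omega|H_j|\to0$ as $t\to0$. Split $H_j$ into the integral over $[0,2U]$ and the contributions of $h_1$ and $h_2$ on $[2U,\infty)$. Only the contribution of $h_1$ needs to be continued. For $-\pi/3<\arg s<2\pi/3$, rotate its path of integration to the ray $2U+e^{-i\pi/6}[0,\infty)$. For $-2\pi/3<\arg s<\pi/3$, use the conjugate ray. On the chosen ray $|e^{-su}|\le e^{\gamma U}$. The claim now follows from \eqref{hbounds} and dominated convergence.

Since $h(0)=1$ and $h'(0)=-d$, we have $\Lap h=(1+H_1)/s$ and $sH_1=H_2-d$. Therefore
\[
\Lap h(s)=\frac1{s-B(s)},\qquad B(s):=\frac{sH_1(s)}{1+H_1(s)}=\frac{H_2(s)-d}{1+H_1(s)} .
\]
Put $\rho=\min\{\gamma,1\}/4$. For small $t$, the two expressions for $B$ show that
\[
|B(s)|\le\frac\rho2\min\{1,|s|\},\qquad s\in\Omega .
\]
Let $\Re w>0$. The closed disc with centre $w$ and radius $\rho\min\{1,|w|\}$ lies in $\Omega$, and on this disc $|B|$ is at most $5/8$ of the radius. By Rouch\'e's theorem, the equation $s-B(s)=w$ has exactly one solution $s(w)$ in the disc. This solution is simple, so it is a holomorphic function of $w$.

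For large real $w$ we have $\Lap f_{\kappa_t}(s(w)+d)=1/w$. Lemma \ref{lem:basic}(ii) then gives
\[
\Lap\kappa_t(w)=s(w)+d-w=d+B(s(w)).
\]
The right-hand side is holomorphic and bounded on $\{\Re w>0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The function $\kappa_0:=k$ is admissible, by Corollary \ref{cor:growth}(i) and because $k$ is integrable. Choose disjoint compact intervals $J_1,J_2,\ldots\subset(3/2,2)$, and nonzero real $C^2$ functions $\theta_n$ supported in $J_n$.

We construct admissible functions $\kappa_n$ vanishing on $[0,3/2]$, and numbers $t_n\ne0$, such that for every $n\ge1$
\[
\kappa_1+\dots+\kappa_n\in\U_\varepsilon,\qquad
f_{\kappa_0+\dots+\kappa_n}=\prod_{j=0}^nf_{\kappa_j},\qquad
f_{\kappa_n}=1+t_n\theta_n\ \text{ on }[0,3].
\]
Suppose that this has been done up to $n-1$. Then $f_{\kappa_0+\dots+\kappa_{n-1}}=1$ on $J_n$. Lemmas \ref{lem:solve} and \ref{lem:admissible}, with $\alpha=\kappa_1+\dots+\kappa_{n-1}$ and $\theta=\theta_n$, provide $\kappa_n$ for every sufficiently small $t_n$.

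Put $\nu_n=\mu(c_n,\kappa_n)$, with $c_n$ as in Proposition \ref{prop:cauchy}. The required identities follow from Corollary \ref{cor:reduce}. Each $\widehat{\nu_n}(u)$ equals $e^{-c_n|u|}$ for $|u|\le3/2$, but not for all $u$. Hence $\nu_n\notin\Cau$.
\end{proof}

\begin{rem}
The function $\theta_1$ is arbitrary up to a small factor. Thus the single distribution $\nu_0=\mu(c_0,k)$ satisfies \eqref{main} with an infinite-dimensional family of partners outside $\Cau$. All the measures constructed above have an infinite first absolute moment, since their characteristic functions are not differentiable at $0$.
\end{rem}

\section{Characterizations of the Cauchy distribution}

\subsection{Case of a factor with finite variance}

We now show that heavy tails in only one factor are not enough for a counterexample, apart from a possible lattice exception. A distribution with a finite mean is called \emph{arithmetic} here if, after centring, it is supported on $d\mathbb Z$ for some $d>0$.

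\begin{thm}\label{thm:rigid}
Let $\mu$ have a finite, nonzero variance, and let $\nu$ be any probability measure on $\R$. Suppose that $\mu$ is nonarithmetic, or that $\nu$ has a finite mean. Then $\mu*\nu=\mu\boxplus\nu$ if and only if $\nu\in\Cau$.
\end{thm}

After a translation, we may assume that $\mu$ is the law of a random variable $X$ with $\E X=0$ and $\E X^2=v$. Write $G=G_\nu$ and $F=F_\nu$, and put
\[
D:=G'+G^2=(1-F')G^2 .
\]
Then $D\equiv0$ if and only if $\nu\in\Cau$. For $y>0$, define
\[
[g]_y:=\int_\R|g(x+iy)|\,dx,\qquad M(y):=[D]_y,\qquad M_1(y):=[D']_y .
\]
We have $|D(z)|\le2/(\Im z)^2$ and
\begin{equation}\label{Mbound}
M(y)\le2\pi/y .
\end{equation}
Suppose that $D\not\equiv0$. Then $M$ and $M_1$ are positive and finite. They are nonincreasing by the Poisson formula. They are also log-convex, by the three lines theorem applied to $z\mapsto\int D(z+x)\phi(x)\,dx$ with $|\phi|\le1$, and likewise for $D'$. Consequently, for every $T>0$,
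\begin{equation}\label{ratio}
M(y-T)=O(M(y)),\qquad \frac{M_1(y-T)}{M_1(y)}\to e^{\lambda T}\qquad(y\to\infty),
\end{equation}
where $\lambda:=-\lim_{y\to\infty}y^{-1}\log M_1(y)\in[0,\infty)$.

Finally, put $W(t)=\E(X-t)_+$ for $t\ge0$ and $W(t)=\E(t-X)_+$ for $t<0$. Then
\begin{equation}\label{W}
\int_\R W(t)\,dt=\frac v2,\qquad \int_\R e^{iut}W(t)\,dt=\frac{1-\widehat\mu(u)}{u^2}\quad(u\ne0).
\end{equation}

\begin{lem}\label{lem:estimate}
Suppose that \eqref{main} holds and $D\not\equiv0$. Put $S_0(z)=\int_\R D'(z-t)W(t)\,dt$. Then
\[
[S_0]_y=o\big(M(y)/y+M_1(y)\big),\qquad y\to\infty .
\]
\end{lem}

\begin{proof}
Fix $z=x+iy$, and let $\omega=\omega(z)$ and $\tilde\omega=\tilde\omega(z)$ be as in Proposition \ref{prop:sub}. For $\zeta\in\C^+$, define
\[
\Theta(\zeta):=\frac1{F(\zeta)-\zeta+z-X},\qquad R(\zeta):=(z-X-\zeta)\,\Theta(\zeta).
\]
Then $|\Theta|\le1/y$ and $\Theta'=(1-F')\Theta^2=D\,(1-R)^2$. Furthermore,
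\[
\E\,\Theta(z-X)=G_{\mu*\nu}(z),\qquad \E\,\Theta(\omega)=G_\mu(\tilde\omega)=G_{\mu\boxplus\nu}(z).
\]
Integrate $\Theta'$ along the segments from $\omega$ to $z$ and from $z$ to $z-X$. Since $\E X=0$, we have $-\E\int_0^XD(z-t)\,dt=S_0(z)$. Hence \eqref{main} gives
\begin{equation}\label{identity}
S_0+S_1+S_2+V=0,
\end{equation}
where
\begin{gather*}
S_1(z)=2\,\E\int_0^XD(z-t)R(z-t)\,dt,\qquad S_2(z)=-\E\int_0^XD(z-t)R(z-t)^2\,dt,\\
V(z)=\int_\omega^zD(\zeta)\,\E(1-R(\zeta))^2\,d\zeta .
\end{gather*}
Note that $R(z-t)=r/(F(z-t)+r)$ with $r=t-X$.

\emph{The term $S_2$.} The integral of $r^2/|F(\zeta)+r|^2$ over an interval with endpoints $0$ and $-X$ is at most $\min\{|X|^3/y^2,\pi X^2/y\}$ when $\Im\zeta=y$. By Fubini's theorem, the substitution $\zeta=z-t$, and dominated convergence,
\[
[S_2]_y\le M(y)\,\E\min\{|X|^3/y^2,\pi X^2/y\}=o(M(y)/y).
\]

\emph{The term $S_1$.} We have $|R(z-t)|\le|r|/y$ and $|R(z-t)-rG(z-t)|\le r^2/y^2$. Also,
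\[
[(DG)(\cdot-t)-DG]_y\le|t|\big(M_1(y)/y+M(y)/y^2\big),\qquad 2\int_0^X(t-X)\,dt=-X^2 .
\]
Treating the events $|X|>L$ and $|X|\le L$ separately, we obtain
\[
[S_1+vDG]_y\le2\,\E\big[X^2\mathbf 1_{|X|>L}\big]\frac{M(y)}y+C_L\Big(\frac{M_1(y)}y+\frac{M(y)}{y^2}\Big).
\]
As $L$ is arbitrary, $[S_1+vDG]_y=o(M(y)/y+M_1(y))$.

\emph{The term $V$.} By \eqref{maassen}, $z-\omega=\tilde\omega-F_\mu(\tilde\omega)=vG_{\mu'}(\tilde\omega)$, so $|z-\omega|\le v/y$. Since $\tilde\omega=F(\omega)+z-\omega$, it follows that $|1/\tilde\omega-G(z)|\le2v/y^3$. Moreover,
\[
y\,|G_{\mu'}(\tilde\omega)-1/\tilde\omega|\le\int_\R\min\{2,|t|/y\}\,\mu'(dt)\to0 .
\]
Thus $z-\omega=vG(z)+o(1/y)$, uniformly in $x$. On the segment from $\omega$ to $z$ we have $\E(1-R)^2=1+O(1/y)$. Therefore
\[
|V(z)-vD(z)G(z)|\le o(1/y)\,|D(z)|+O(y^{-2})\sup_{|\zeta-z|\le1}|D'(\zeta)| .
\]
The supremum is bounded by a constant times the area integral of $|D|$ over the disc $|\zeta-z|\le2$. Its integral in $x$ is therefore $O(M(y-2))$, which is $O(M(y))$ by \eqref{ratio}. Hence $[V-vDG]_y=o(M(y)/y)$.

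The two terms $\mp vDG$ cancel in \eqref{identity}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Sufficiency was noted in Section 2.1. Suppose that \eqref{main} holds and $D\not\equiv0$. Let $P_T(x)=T/(\pi(T^2+x^2))$ be the Poisson kernel. We claim that there are $T>0$ and a finite complex measure $\phi$ such that
\begin{equation}\label{wiener}
\|P_T-P_T*\phi*W\|_{L^1(\R)}<\tfrac13e^{-\lambda T}.
\end{equation}

If $\mu$ is nonarithmetic, then by \eqref{W} the Fourier transform of $P_1*W$ has no zeros. Wiener's theorem \cite[Chapter 9]{Rud} says that the functions $\phi*P_1*W$, $\phi\in L^1(\R)$, are then dense in $L^1(\R)$. This gives \eqref{wiener} with $T=1$.

Next suppose that $\nu$ has a finite mean. Then $F(iy)-iy$ converges to a real number, namely minus that mean. If $\lambda>0$, the bound $|D(iy)|\le M_1(y)$ shows that $1-F'(iy)=D(iy)F(iy)^2$ decays exponentially. Hence so does $\Im F(iy)-y$. But by \eqref{nev}, $\Im F(iy)-y\ge\tau(\R)/y$ for $y\ge1$. Thus $\tau=0$ and $D\equiv0$, a contradiction. Therefore $\lambda=0$. Now take $\phi=(2/v)\delta_0$. Since $\|P_T-P_T(\cdot-t)\|_{L^1}\to0$ as $T\to\infty$ for each $t$, \eqref{wiener} holds for large $T$. This proves the claim.

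We have $D'(\cdot+iy)=P_T*D'(\cdot+i(y-T))$ and $S_0(\cdot+iy)=W*D'(\cdot+iy)$. By \eqref{wiener} and \eqref{ratio}, for large $y$,
\[
M_1(y)\le\|\phi\|\,[S_0]_y+\tfrac13e^{-\lambda T}M_1(y-T)\le\|\phi\|\,[S_0]_y+\tfrac12M_1(y).
\]
Lemma \ref{lem:estimate} now gives $M_1(y)=o(M(y)/y)$. Consequently,
\[
M(y)-M(2y)\le\int_y^{2y}M_1(t)\,dt\le yM_1(y)=o(M(y)).
\]
Thus $M(2^ny)\ge(3/4)^nM(y)>0$ for all $n$, once $y$ is large. This contradicts \eqref{Mbound}.
\end{proof}

\subsection{Symmetric fixed points of the Bercovici-Pata bijection}

Symmetry and infinite divisibility do not rule out the coincidences of Theorem \ref{thm:example}. They do rule out nontrivial fixed points of $\Lambda$. The following statement is a partial counterpart of \cite[Theorem A.2]{AH}.

\begin{prop}
If $\mu\in\ID(*)$ is symmetric and $\Lambda(\mu)=\mu$, then $\mu\in\Cau$.
\end{prop}

\begin{proof}
Write $\widehat\mu=e^{-\psi}$ and $\Phi(w)=w^2\Lap\psi(w)$. By \eqref{BP}, $\varphi_{\Lambda(\mu)}(iw)=-i\Phi(w)$. Fix a large $w>0$ and put $s=w-\Phi(w)>0$. Then \eqref{FL} gives $\Lap\widehat{\Lambda(\mu)}(s)=1/w$.

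Let $Y$ be exponentially distributed with mean $1/w$, and put $Z=\Phi(w)Y-\psi(Y)$. Then $Z$ is real, $\E Z=0$, and $\Lap\widehat\mu(s)=w^{-1}\E e^Z$. Hence $\E e^Z=1$, and Jensen's inequality forces $Z=0$ almost surely. Therefore $\psi(u)=\Phi(w)|u|$.
\end{proof}

We close with the cases that our arguments do not reach.

\begin{problem}
Does Theorem \ref{thm:rigid} remain true when $\mu$ is arithmetic and $\nu$ has no finite mean?
\end{problem}

\begin{problem}
Is there $\mu\notin\Cau$ with $\mu*\mu=\mu\boxplus\mu$? Does $\Lambda$ have a nonsymmetric fixed point outside $\Cau$? The construction of Section 4 does not apply to these questions, because it starts from two perturbations with disjoint supports.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AH} O. Arizmendi and T. Hasebe, Semigroups related to additive and multiplicative, free and Boolean convolutions, \emph{Studia Math.} \textbf{215} (2013), 157--185.

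\bibitem{ATV} O. Arizmendi, P. Tarrago and C. Vargas, Subordination methods for free deconvolution, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{56} (2020), 2565--2594.

\bibitem{BB} S. T. Belinschi and H. Bercovici, A new approach to subordination results in free probability, \emph{J. Anal. Math.} \textbf{101} (2007), 357--365.

\bibitem{BP} H. Bercovici and V. Pata, Stable laws and domains of attraction in free probability theory (with an appendix by P. Biane), \emph{Ann. of Math.} \textbf{149} (1999), 1023--1060.

\bibitem{BV} H. Bercovici and D. Voiculescu, Free convolution of measures with unbounded support, \emph{Indiana Univ. Math. J.} \textbf{42} (1993), 733--773.

\bibitem{Bia} P. Biane, Processes with free increments, \emph{Math. Z.} \textbf{227} (1998), 143--174.

\bibitem{Fel} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

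\bibitem{Has} T. Hasebe, Analytic continuations of Fourier and Stieltjes transforms and generalized moments of probability measures, \emph{J. Theoret. Probab.} \textbf{25} (2012), 756--770.

\bibitem{Hei} O. Hein\"avaara, Convolution comparison measures, arXiv:2602.10373.

\bibitem{HMSU} I. Hotta, W. M\l otkowski, N. Sakuma and Y. Ueda, On freely quasi-infinitely divisible distributions, arXiv:2107.09473.

\bibitem{Maa} H. Maassen, Addition of freely independent random variables, \emph{J. Funct. Anal.} \textbf{106} (1992), 409--438.

\bibitem{Rud} W. Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem{So} C.-X. Soong, Higher-order convex orders under free additive convolution, arXiv:2609.35901.

\end{thebibliography}

\end{document}
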